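# Triangular orbits of projective billiards: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fierobe proved that a smooth planar projective billiard with an open set of triangular orbits is right-spherical, and that in dimension at least three the triangular orbits always have measure zero. We derive both statements from one computation in a moving frame. It uses three derivatives of the mirrors, and needs neither complex geometry nor prolongation theorems.

## Introduction

In a projective billiard, a particle travels along straight lines and bounces off mirrors that carry a field of transverse lines. At each impact, the transverse line plays the part of the normal in the law of optics. This model is due to Tabachnikov [13]. It includes the billiards of Euclidean, spherical and hyperbolic geometry.

### Ivrii's conjecture

Ivrii's conjecture [7] asserts that the periodic orbits of a Euclidean billiard form a null set. Period three was settled by Rychlik [11] and Stojanov [12] in the plane, and by Vorobets [14] in every dimension. Other planar proofs appear in [1, 9, 15], and a bound on the Hausdorff dimension in [10].

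On the sphere the statement fails, since the orbits in a triangle with three right angles are 3-periodic (see [2]). Central projection turns this triangle into a projective billiard, called *right-spherical*. Its mirrors are the sides of a triangle, and the transverse lines along each side pass through the opposite vertex. Polygonal examples with higher periods were constructed by Fierobe [3] and González [6].

Fierobe [3, Section 3.3], [4] showed that for period three there is no other $\mathcal C^\infty$ example. His proof, the only one we know of, starts with complex analytic billiards. It integrates a singular distribution on the analytic closure of the family of orbits, studies orbits that collapse onto a tangent line, and treats straight mirrors separately. It then reaches smooth billiards through Pfaffian systems and the Cartan–Kuranishi–Rashevsky theorem.

### Results obtained in this paper

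We prove Fierobe's theorem directly, in a slightly stronger form. The definitions are in Section 1.

**Theorem 1.** *Let $\mathcal B$ be a local projective billiard in $\mathbb R^d$ with $\mathcal C^3$ mirrors and $\mathcal C^2$ line fields.*

**1)** *(Planar case.) If $d=2$ and $\mathcal B$ is 3-reflective, then $\mathcal B$ is right-spherical.*

**2)** *(Multidimensional case.) If $d\ge3$, the initial conditions of the triangular orbits lie in countably many $\mathcal C^1$ hypersurfaces of the phase space. In particular, $\mathcal B$ is not 3-pseudo-reflective.*

Hypersurfaces do occur in 2), as the equilateral orbits in a round ball show.

The proof attaches three vectors to each orbit and differentiates the reflection law twice. In the plane, the resulting relations say that the three tangent lines meet pairwise at fixed points. In higher dimensions, the same relations are incompatible with moving the orbit out of its plane. The only tools are the implicit function theorem, Baire's theorem and elementary exterior calculus.

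Three ideas are borrowed. Moving frames and their structure equations are Cartan's (see [8]). The strategy of finding a linear relation between the displacements of the vertices, then taking its exterior derivative, is used by Baryshnikov, Landsberg and Zharnitsky to prove Rychlik's theorem [9, Sections 9–10]. Differentiating an identity on a set of positive measure is a standard device in this subject (see [5]). What we add is the normalized projective frame and the computations of Sections 2–4.

Section 1 localizes the problem, and Section 2 establishes the relations common to all dimensions. Sections 3 and 4 prove the two cases of Theorem 1. Section 5, which the theorem does not need, treats complex billiards.

## 1. Projective billiards

In this section we recall the definitions of [3], and choose a set of orbits on which identities can be differentiated. Indices are read modulo 3.

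### 1.1. Local projective billiards and their triangular orbits

**Definition 1.1.** A *local projective billiard* $\mathcal B$ consists of three embedded hypersurfaces $a_1,a_2,a_3\subset\mathbb R^d$, the *mirrors*, together with a line $L_j(p)$ through each $p\in a_j$, transverse to $a_j$. We write $T_j(p)$ for the affine tangent hyperplane. We assume that $a_j$ is $\mathcal C^3$ and that $L_j$ is $\mathcal C^2$.

**Definition 1.2.** A *triangular orbit* is a triple of distinct points $p_j\in a_j$ such that, for each $j$:

- (i) the points $p_{j-1}$ and $p_{j+1}$ lie strictly on the same side of $T_j(p_j)$;
- (ii) the lines $p_jp_{j-1}$, $p_jp_{j+1}$ and $L_j(p_j)$ lie in one plane, and together with the trace of $T_j(p_j)$ on that plane they form a harmonic quadruple.

The three points are not collinear, for otherwise (i) would fail at the middle one.

**Definition 1.3.** Let $\mathrm{Per}$ be the set of pairs in the *phase space* $a_1\times a_2$ that extend to a triangular orbit. The billiard is *3-reflective* if $\mathrm{Per}$ has an interior point, and *3-pseudo-reflective* if $\mathrm{Per}$ has positive measure.

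A planar billiard is *right-spherical* if there are a triangular orbit $(p_1,p_2,p_3)$ and non-collinear points $P_1,P_2,P_3\in\mathbb{RP}^2$ with the following property: near each $p_j$, the mirror $a_j$ lies on the line $P_{j-1}P_{j+1}$ and the lines $L_j$ pass through $P_j$.

### 1.2. Reduction to a thick set of orbits

Fix a triangular orbit, and let $U\subset a_1\times a_2$ be a small neighborhood of its first two vertices. For $(p_1,p_2)\in U$, reflect the line $p_1p_2$ at $p_2$ according to (ii). By the implicit function theorem, the reflected line meets $a_3$ at a unique point $p_3$ near the third vertex, and $p_3$ is a $\mathcal C^2$ function on $U$. We take $U$ so small that all these triples satisfy (i).

Let $Z$ be the closed subset of $U$ where they also satisfy (ii). Every triangular orbit near the given one comes from a point of $Z$. By second countability, *$\mathrm{Per}$ is a countable union of such sets $Z$.*

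Call a set *thin* if it lies in countably many $\mathcal C^1$ hypersurfaces. Call it *thick* if it is non-empty and none of its non-empty relatively open subsets lies in a $\mathcal C^1$ hypersurface. Non-empty open sets are thick.

**Lemma 1.4.** **1)** *A set $Z\subset U$ that is not thin contains a thick set.*

**2)** *If a $\mathcal C^1$ function or 1-form on $U$ vanishes at all points of a thick set $S$, then so does its exterior derivative.*

*Proof.* 1) Delete from $Z$ all its thin relatively open subsets. Their union is thin by second countability, so the remainder $S$ is non-empty. If $O$ is open and $S\cap O$ lies in a hypersurface, then $Z\cap O$ is thin and has been deleted. Hence $S$ is thick.

2) If $f$ vanishes on $S$ and $\mathrm df\ne0$ at some point of $S$, then near that point $S$ lies in the hypersurface $\{f=0\}$, which is impossible. For a 1-form, apply this to its coefficients in a chart. ∎

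## 2. A moving frame attached to triangular orbits

In this section $d\ge2$ is arbitrary, $U$ and $Z$ are as above, and $S\subset Z$ is a thick set. Our aim is Proposition 2.4.

### 2.1. Construction of the frame

Write $\hat p=(p,1)\in\mathbb R^{d+1}$, and identify each affine subspace of $\mathbb R^d$ with the span of the corresponding vectors $\hat p$. Thus $T_j=T_j(p_j)$, $L_j=L_j(p_j)$ and the plane $\Pi$ of the triangle become linear subspaces of $\mathbb R^{d+1}$ that depend on the point of $U$.

The hyperplane $T_j$ contains neither $\hat p_{j-1}$ nor $\hat p_{j+1}$. Hence $\hat p_{j+1}-\lambda_j\hat p_{j-1}\in T_j$ for a unique nowhere vanishing $\mathcal C^2$ function $\lambda_j$ on $U$. We make the three coefficients equal by setting
$$\lambda=\sqrt[3]{\lambda_1\lambda_2\lambda_3},\qquad e_1=\frac{\lambda_2}{\lambda}\,\hat p_1,\qquad e_2=\frac{\lambda}{\lambda_1}\,\hat p_2,\qquad e_3=\hat p_3 .$$
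The harmonic conjugate of $[u-v]$ with respect to $[u]$ and $[v]$ is $[u+v]$. So at the points of $S$ the reflection law reads
$$T_j\cap\Pi=\langle e_j,\ e_{j+1}-\lambda e_{j-1}\rangle,\qquad L_j=\langle e_j,\ e_{j+1}+\lambda e_{j-1}\rangle. \tag{1}$$

After shrinking $U$ around a point of $S$, we can choose a fixed subspace $W$ such that $\mathbb R^{d+1}=\Pi\oplus W$ throughout $U$. Define scalar 1-forms $\omega_{ij}$ and $W$-valued 1-forms $\nu_i$ on $U$, all of class $\mathcal C^1$, by
$$\mathrm de_i=\sum_j\omega_{ij}\,e_j+\nu_i .$$
Since $W$ is fixed, the components of the identity $\mathrm d(\mathrm de_i)=0$ are
$$\mathrm d\omega_{ij}=\sum_m\omega_{im}\wedge\omega_{mj},\qquad \mathrm d\nu_i=\sum_j\omega_{ij}\wedge\nu_j . \tag{2}$$

Let $E_j=\ker \mathrm dp_j$ be the space of variations that fix the $j$-th vertex. Then $TU=E_1\oplus E_2$, and $\nu_j$ vanishes on $E_j$. Let
$$D=\ker\nu_1\cap\ker\nu_2$$
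be the space of variations that move $p_1$ and $p_2$ within the plane of the triangle. This plane meets each tangent hyperplane in a line. Hence $D$ is a $\mathcal C^1$ field of 2-planes, spanned by the lines $D\cap E_1$ and $D\cap E_2$. When $d=2$, we simply have $W=0$ and $D=TU$.

We say that an identity between forms holds *on $D$* if it holds at every point of $S$ after restriction to $D$.

### 2.2. Differentiating the reflection law

**Lemma 2.1.** *At a point of $S$, every $X\in E_j$ satisfies*
$$\mathrm d(e_{j+1}+\lambda e_{j-1})(X)\in L_j,\qquad \mathrm d(e_{j+1}-\lambda e_{j-1})(X)\in T_j .$$

*Proof.* Locally $L_j=\ker A$, where the matrix $A$ is a $\mathcal C^1$ function of $p_j$ alone. Thus $\mathrm dA(X)=0$. By (1), the vector $y=e_{j+1}+\lambda e_{j-1}$ satisfies $Ay=0$ on $S$, and Lemma 1.4 gives $A\,\mathrm dy(X)=0$. The same argument applies to $T_j$. ∎

Since $L_j\subset\Pi$, the first inclusion shows that, at the points of $S$,
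$$\nu_{j+1}(X)+\lambda\,\nu_{j-1}(X)=0\qquad\text{for }X\in E_j. \tag{3}$$
Taking $j=1,2$, we see that $\nu_3$ vanishes on $D\cap E_1$ and on $D\cap E_2$. Therefore *all three forms $\nu_j$ vanish on $D$.*

Now $\mathrm de_j$ always takes values in $T_j$, because $p_j$ stays on $a_j$. On $D$ it thus takes values in $T_j\cap\Pi$. Putting $\rho_j=\omega_{jj}$ and $\theta_j=\omega_{j,j+1}$, we obtain
$$\mathrm de_j=\rho_j\,e_j+\theta_j\,(e_{j+1}-\lambda e_{j-1}),\quad\text{that is,}\quad\omega_{j,j-1}=-\lambda\theta_j\qquad\text{on }D. \tag{4}$$
In particular, the kernel of $\theta_j$ in $D$ is $D\cap E_j$. So $\theta_1$ and $\theta_2$ are linearly independent on $D$.

**Lemma 2.2.** *At a point of $S$, the following two forms vanish on the kernel of $\theta_j$ in $D$:*
$$\theta_{j+1}+\lambda^3\theta_{j-1}\qquad\text{and}\qquad \rho_{j+1}-\rho_{j-1}-\mathrm d\lambda/\lambda .$$

*Proof.* Put $u=e_{j+1}$ and $v=\lambda e_{j-1}$. Modulo $e_j$, formula (4) gives
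$$\mathrm du\equiv\rho_{j+1}\,u+\lambda^{-1}\theta_{j+1}\,v,\qquad \mathrm dv\equiv-\lambda^2\theta_{j-1}\,u+(\rho_{j-1}+\mathrm d\lambda/\lambda)\,v .$$
Evaluated on $X\in D\cap E_j$, these coefficients form a $2\times2$ matrix. By Lemma 2.1 and (1), both $u+v$ and $u-v$ are eigenvectors. Hence the two off-diagonal entries are equal, and so are the two diagonal entries. ∎

The next lemma lets us differentiate once more without leaving $D$. For $d=2$ it is just Lemma 1.4.

**Lemma 2.3.** *If a $\mathcal C^1$ one-form $\eta$ vanishes on $D$, then so does $\mathrm d\eta$.*

*Proof.* Let $X,Y$ be local $\mathcal C^1$ sections of $D$. For $i=1,2$, the functions $\nu_i(X)$ and $\nu_i(Y)$ are identically zero, so $\nu_i([X,Y])=-\mathrm d\nu_i(X,Y)$. By (2) this is zero at the points of $S$, since all the $\nu_j$ vanish on $D$. Thus $[X,Y]\in D$ at those points. In the formula
$$\mathrm d\eta(X,Y)=X(\eta(Y))-Y(\eta(X))-\eta([X,Y]),$$
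the last term therefore vanishes on $S$. The first two vanish there by Lemma 1.4. ∎

### 2.3. Relations satisfied by the frame

**Proposition 2.4.** *We have $\lambda=1$ on $S$, and*
$$\theta_1+\theta_2+\theta_3=0,\qquad \rho_{j+1}-\rho_{j-1}=\theta_j\qquad\text{on }D. \tag{5}$$

*Proof.* All identities between forms in this proof hold on $D$. Put $\Omega_j=\theta_j\wedge\theta_{j+1}$. Lemma 2.2 gives $\theta_j\wedge(\theta_{j+1}+\lambda^3\theta_{j-1})=0$, that is,
$$\Omega_j=\lambda^3\,\Omega_{j-1}.$$
Going once around the triangle yields $\Omega_1=\lambda^9\Omega_1$. Since $\Omega_1\neq0$ and $\lambda$ is real, $\lambda=1$ on $S$, and the three forms $\Omega_j$ coincide.

By Lemma 2.2, the sum $\theta_1+\theta_2+\theta_3$ now vanishes on the kernels of $\theta_1$ and $\theta_2$. These span $D$, which proves the first relation in (5).

Lemma 1.4 gives $\mathrm d\lambda=0$ on $S$. By Lemma 2.2 again, at each point of $S$ there are numbers $k_j$ with $\rho_{j+1}-\rho_{j-1}=k_j\theta_j$. Summing over $j$ gives
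$$0=\sum_jk_j\theta_j=(k_1-k_3)\theta_1+(k_2-k_3)\theta_2,$$
so the $k_j$ have a common value $k$. Equations (2) and (4) then give
$$\mathrm d\theta_j=(\rho_j-\rho_{j+1})\wedge\theta_j+\theta_j\wedge\theta_{j-1}=(k-1)\,\Omega_{j-1}.$$
Finally, Lemma 2.3 applied to $\theta_1+\theta_2+\theta_3$ yields $3(k-1)\Omega_1=0$. Hence $k=1$. ∎

## 3. Proof of Theorem 1: planar case

Suppose that $d=2$ and that $\mathrm{Per}$ has an interior point. By Baire's theorem, one of the countably many locally closed sets $Z$ of Section 1.2 has an interior point too. We apply Section 2 with a small connected open set $S\subset Z$. Here $D=TU$, so (4) and (5) are identities between forms on $S$.

Consider the analogues of the excenters of the orbit,
$$q_j=e_{j+1}+e_{j-1}-e_j .$$
They satisfy
$$2e_j=q_{j-1}+q_{j+1},\qquad q_j\in L_j, \tag{6}$$
the latter by (1) with $\lambda=1$. In particular they form a basis of $\mathbb R^3$. By (4) and (5),
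$$\begin{aligned}\mathrm dq_1&=(\rho_2-\theta_1-\theta_3)\,e_2+(\rho_3+\theta_1+\theta_2)\,e_3-(\rho_1+\theta_2-\theta_3)\,e_1\\&=(\rho_2+\rho_3-\rho_1)\,q_1 .\end{aligned}$$
The same holds after cyclic permutation of the indices. So the three non-collinear points $P_j=[q_j]\in\mathbb{RP}^2$ are constant on $S$.

By (6), the vertex $p_j$ stays on the line $P_{j-1}P_{j+1}$, and $L_j(p_j)$ passes through $P_j$. Moreover $\theta_j\ne0$ for each $j$, so $p_j:S\to a_j$ is a submersion and its image is open in $a_j$. Therefore $\mathcal B$ is right-spherical. ∎

## 4. Proof of Theorem 1: multidimensional case

Suppose that $d\ge3$ and that $\mathrm{Per}$ is not thin. Then one of the sets $Z$ is not thin. By Lemma 1.4 it contains a thick set $S$, to which we apply Section 2.

Since $\lambda=1$, relation (3) shows that at the points of $S$ the form $\nu_1+\nu_2+\nu_3$ vanishes on $E_1$ and on $E_2$. It thus vanishes on the whole tangent space. By Lemma 1.4 and (2), at those points
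$$0=\mathrm d(\nu_1+\nu_2+\nu_3)=\sum_j\sigma_j\wedge\nu_j,\qquad\text{where }\ \sigma_j=\sum_i\omega_{ij}. \tag{7}$$

Fix a point of $S$ and choose $X\in D$ with $\theta_1(X)=1$. Since $\dim E_1=d-1\ge2$ while $D\cap E_1$ is a line, we can also choose $Y\in E_1\setminus D$. Then $\nu_1(Y)=0$, the vector $w=\nu_2(Y)$ is non-zero, and $\nu_3(Y)=-w$. All the $\nu_j(X)$ vanish, so evaluating (7) on $(X,Y)$ gives
$$(\sigma_2-\sigma_3)(X)\,w=0 .$$
On the other hand, (4) and (5) show that on $D$
$$\sigma_2-\sigma_3=(\theta_1+\rho_2-\theta_3)-(-\theta_1+\theta_2+\rho_3)=4\theta_1 .$$
Hence $4w=0$, a contradiction. So $\mathrm{Per}$ is thin, and in particular it has measure zero. ∎

## 5. Complex projective billiards

In this section we recover the holomorphic versions of the theorem given in [3]: a 3-reflective complex billiard in $\mathbb C^d$ has $d=2$ and is right-spherical.

Here condition (i) is replaced by transversality of the sides to the mirrors. Collinear orbits satisfy $p_1p_2=L_1(p_1)$, so their initial conditions are nowhere dense and can be discarded. Take $S$ open and connected, and let $\lambda$ be a branch of the cube root. The computations of Sections 2–4 used real scalars only to pass from $\lambda^9=1$ to $\lambda=1$. Now $\lambda$ is constant and $\zeta=\lambda^3$ is a cube root of unity. If $\zeta=1$, we choose the branch $\lambda=1$ and conclude as before.

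Suppose that $\zeta\neq1$. Arguing as in Proposition 2.4, we find on $D$
$$\Omega_j=\zeta^j\Omega_3,\qquad\sum_j\zeta^j\theta_j=0,\qquad\rho_{j+1}-\rho_{j-1}=k\zeta^j\theta_j,\qquad \mathrm d\theta_j=(k\zeta^{j-1}-\lambda^2)\,\Omega_{j-1}.$$
Lemma 2.3 gives $0=\sum_j\zeta^j\mathrm d\theta_j=3k\zeta\,\Omega_3$, so $k=0$. The forms $\rho_j$ then agree on $D$, and by Lemma 2.3 so do the $\mathrm d\rho_j$. But (2) and (4) give $\mathrm d\rho_j=\lambda(1-\zeta)\,\Omega_{j-1}$ on $D$, and these three forms are distinct. This contradiction excludes $\zeta\ne1$.
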